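# No unmeasured confounding is generic in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for estimating the effect of a time-varying treatment usually assume that all confounders have been measured. We show that in continuous time this assumption can be derived. Let treatment respond to a hidden process that need not be Markov or finite-dimensional. Suppose that one diffusive marker is monitored, and that its noise has no instantaneous effect on the hidden process. For a generic dependence of the marker's variance on the hidden state, the past of the marker determines the past of the hidden process. There is then no unmeasured confounding. For analytic variances we give a necessary and sufficient condition. No fixed finite set of measurement times has this property. We find the exact worst-case order of the confounding left by measurements at spacing $\Delta$, and show that the ordinary g-formula attains it. We also construct an estimator that is consistent from noisy measurements and uses no model for the hidden process.

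*Key words:* causality in continuous time, counterfactuals, identification, quadratic variation, unmeasured confounding.

## 1. Introduction

Doctors adapt treatment to the state of their patients, and treatment in turn changes that state. Robins (1992, 1998) proposed structural nested models to estimate treatment effects in this situation. Lok (2008) gave them a rigorous continuous-time theory. She expressed no unmeasured confounding as a statement about the intensity of the treatment process. She regarded it as her most important assumption, and as one that subject matter experts have to judge.

Continuous-time causal inference has since grown considerably; see Røysland (2011), Lok (2017), Yang, Pieper and Cools (2020), Rytgaard, Gerds and van der Laan (2022), Sun and Crawford (2022) and Ryalen, Stensrud and Røysland (2026). Identification in this literature rests on versions of the same assumption. The known ways around it need other structure:

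- proxies satisfying exclusion and completeness conditions [Miao, Geng and Tchetgen Tchetgen (2018), Ying et al. (2023)];
- an instrument [Pennig, Mogensen and Kilbertus (2026)];
- a factor model for several treatments [Wang and Blei (2019)];
- a latent Markov state that is assumed to be observable [Wendland, Freitag and Kschischo (2026)].

This article shows that *one* continuously monitored marker generically measures *all* hidden confounders, provided its noise does not act on them instantaneously. The confounders may be infinite-dimensional, may jump, and may be affected by past treatment and past marker values. The marker may affect both treatment and outcome.

The reason is as follows. The path of a marker reveals its current variance. As the marker fluctuates, its path also reveals how that variance changes with the marker's own level, to every order. This gives infinitely many functions of the current hidden state. Generically they determine it.

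Sections 4 and 5 prove this. Section 6 shows that, for analytic variances, our condition is also necessary for identification. Zhang, Joffe and Small (2011) showed that observing covariates only on a grid can reintroduce confounding. Section 7 determines how much remains in our setting. Suppose the hidden process has Hölder exponent $\gamma\le 1/2$ and $K$ derivatives of the variance determine it. Then the worst-case ambiguity in the treatment effect has exact order
$$
\Delta^{\beta},\qquad \beta=\frac12\Big(\frac{2\gamma}{2\gamma+1}\Big)^{K+1}. \tag{1}
$$
Section 8 gives a consistent estimator.

Several ingredients have precedents. Takens (1981) and Aeyels (1981) proved that one generic output determines the state of a finite-dimensional deterministic system. That quadratic variation is informative about a hidden signal is known in filtering; see Crisan, Kouritzin and Xiong (2009). Barucci et al. (2003) used iterated covariations to obtain derivatives of a volatility that depends on the price alone. Lemma 4.2 below is a variant of the covariation formulas for weak Dirichlet processes [Gozzi and Russo (2006), Fießinger and Stadje (2023)]. Datta and Stein (2025) use local differencing to estimate a slope under spatial confounding. To our knowledge, the recovery of a general hidden process, the resulting identification theorem and the rate (1) are new.

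## 2. Setting and notation

Consider one patient, followed on the time interval $[0,1]$. The filtration $(\mathcal F_t)$ satisfies the usual conditions and describes everything that has happened by time $t$, recorded or not. A bar denotes history, so that $\overline Z_t=(Z(s):s\le t)$ and $\overline Z=\overline Z_1$.

The *measured process* $Z$ is adapted and cadlag. It includes a counting process $N$ of treatment changes and a marker $L$ with values in $\mathbb R^p$. The case $p=1$ is allowed. The *hidden state* $U$ is an adapted cadlag process in a complete separable metric space $(\mathcal U,d)$. Truncating the metric, we take $d\le1$.

Let $\mathcal H$ be the space of functions $f:\mathbb R^p\times\mathcal U\to\mathbb R$ that are infinitely differentiable in the first argument and for which all the seminorms
$$
\|f\|_{(k)}=\max_{|\alpha|\le k}\Big(\sup_{x,u}|\partial^\alpha f(x,u)|+\sup_{x,\,u\ne u'}\frac{|\partial^\alpha f(x,u)-\partial^\alpha f(x,u')|}{d(u,u')}\Big)
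$$
are finite. Derivatives are always with respect to $x$. Let $\mathcal V$ be the set of symmetric $p\times p$ matrix functions with entries in $\mathcal H$ and eigenvalues bounded below by a positive constant. For matrices, absolute values and seminorms are maxima over the entries. The set $\mathcal V$ is open in a Fréchet space, so it is a Baire space.

We abbreviate $f(L(t),U(t))$ to $f(t)$ and $d(U(t),U(s))$ to $d(t,s)$. The $L^q(P)$ norm is $\|\cdot\|_q$. Constants $C$ may change from line to line.

**Assumption 2.1** (Diffusive marker). For some $v\in\mathcal V$,
$$
L(t)=L(0)+\int_0^t b(s)\,ds+M(t),\qquad \langle M\rangle(t)=\int_0^t v(L(s),U(s))\,ds .
$$
Here $b$ is any bounded progressively measurable process and $M$ is a continuous martingale.

We call $v(\cdot,u)$ the *variance curve* of the state $u$. Neither $v$ nor $\mathcal U$ is supposed known to the statistician.

We put one restriction on the dynamics of $U$. Define
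$$
\varphi(t,h)=\sup_g\big|E\big[g(U(t+h))\,(M(t+h)-M(t))\mid\mathcal F_t\big]\big| ,
$$
where $g$ ranges over the 1-Lipschitz functions on $\mathcal U$. The expectation is taken under a regular conditional distribution, so the bound also applies to $\mathcal F_t$-measurable $g$.

**Assumption 2.2** (No instantaneous feedback). As $h\downarrow0$, $\sup_t E\varphi(t,h)=o(h)$.

This excludes a Brownian noise shared by $U$ and $L$. It allows the marker and the treatment to influence $U$ through rates. For example, it holds in the following cases.

- If the whole path of $U$ is $\mathcal F_0$-measurable, then $\varphi=0$, however irregular that path is.
- If $U$ has uniformly Lipschitz paths, then $\varphi=O(h^{3/2})$.
- The same bound holds if $U$ moves by jumps at a bounded rate that depends on the whole past. Indeed, $g(U)$ is then a Lipschitz process plus a martingale orthogonal to $M$.
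- It also holds for $dU=b'\,dt+\sigma(L,U)\,dB$, with $b'$ bounded, $\sigma$ bounded and Lipschitz, and $B$ a Brownian motion orthogonal to $M$. To see this, replace $U(t+h)$ by $U(t)+\sigma(t)(B(t+h)-B(t))$, at an error $O(h)$ in $L^2$.

**Example 2.3** (CD4 count). Let $L$ be a standardized CD4 count. Cells are produced at rate $U_1(t)$ and destroyed at rate $U_2(t)s(L(t))$, where $s(x)=1/(1+e^{-x})$. The rates $U_1,U_2$ lie in a compact subset of $(0,\infty)$. They are not recorded, but the doctor may act on clinical signs of them. Production and destruction both add noise, and the usual diffusion approximation [Gillespie (2000)] has
$$
b=U_1-U_2s(L),\qquad v(x,u)=\sigma^2\{u_1+u_2s(x)\}.
$$
Thus the confounders that drive the mean also enter the variance.

## 3. Counterfactual outcomes

Let $Y$ be the observed outcome. Let $Y^{(t)}$ be the outcome had treatment been stopped at time $t$. The next assumption says that $U$ contains whatever confounders are missing from $Z$.

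**Assumption 3.1** (The hidden state accounts for confounding). The process $N$ has a bounded intensity $\lambda$ with respect to $\mathcal F_t\vee\sigma(Y^{(s)}:s\le t)$, and $\lambda$ is predictable with respect to $\sigma(\overline Z_t,\overline U_t)$.

Apart from boundedness, the dependence of $\lambda$ on the hidden history is unrestricted.

**Definition 3.2.** There is *no unmeasured confounding* if $\lambda$ is predictable on $(0,1]$ with respect to the completion of $\sigma(\overline Z_t)$.

In that case the intensity of $N$ given the measured history is also its intensity given the measured history and $(Y^{(s)}:s\le t)$. This is Assumption 4.3 of Lok (2008).

## 4. The marker measures the hidden state

In Example 2.3 the current variance is one number, and it cannot determine two rates. The variance and its slope in $x$ together do determine them. This suggests the following definition.

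**Definition 4.1.** Put
$$
D_K^v(x,u,u')=\max_{|\alpha|\le K}|\partial^\alpha v(x,u)-\partial^\alpha v(x,u')| .
$$
The function $v$ is *separating* if, for every $x$ and every $u\neq u'$, $D^v_K(x,u,u')>0$ for some $K$. It is *$K$-stable* if $d(u,u')\le C\,D_K^v(x,u,u')$ for some constant $C$ and all $x,u,u'$.

If $v$ is real-analytic in $x$, it is separating exactly when different states have different variance curves.

To read off a slope, we must distinguish changes caused by $L$ from changes caused by $U$. The latter may be much larger. The next lemma shows that they average out.

**Lemma 4.2.** *Suppose that Assumptions 2.1 and 2.2 hold. Let $f\in\mathcal H$ and $t_i=ih$. As $h\downarrow0$,*
$$
\sum_{i\ge1:\ t_{i+1}\le t}\big(f(t_{i+1})-f(t_i)\big)\big(L(t_{i+1})-L(t_i)\big)\longrightarrow\int_0^t v(s)\nabla f(s)\,ds\quad\text{in }L^1 .
$$

**Proof.** For $t<s$ put $G(t,s)=f(L(t),U(s))-f(L(t),U(t))$, so that $|G(t,s)|\le Cd(t,s)$. Taylor's formula gives
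$$
f(s)-f(t)=\nabla f(t)^\top(L(s)-L(t))+G(t,s)+R(t,s), \tag{2}
$$
with
$$
|R(t,s)|\le C|L(s)-L(t)|^2+C\,d(t,s)|L(s)-L(t)|.
$$
Write $L_i$ and $M_i$ for the increments over $[t_i,t_{i+1}]$. Both are $O(h^{1/2})$ in every $L^q$. A cadlag path has countably many jumps, so Jensen's inequality and dominated convergence give
$$
\epsilon_h:=h\sum_i\|d(t_i,t_{i+1})\|_4\to0 .
$$
We treat the three terms of (2) in turn.

The matrix $L_iL_i^\top-\int_{t_i}^{t_{i+1}}v(s)\,ds$ is the sum of a martingale difference of $L^2$ norm $O(h)$ and a term of $L^2$ norm $O(h^{3/2})$. Hence
$$
\sum_iL_iL_i^\top\nabla f(t_i)=\sum_i\int_{t_i}^{t_{i+1}}v(s)\nabla f(t_i)\,ds+O(h^{1/2})\quad\text{in }L^2 .
$$
By dominated convergence, this tends to the stated limit.

In $\sum_iG(t_i,t_{i+1})L_i$, the drift contributes $O(\epsilon_h)$ in $L^1$. The conditional means of the terms $G(t_i,t_{i+1})M_i$ contribute at most $C\sum_iE\varphi(t_i,h)=o(1)$. After centering, these terms are martingale differences with total variance at most
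$$
Ch\sum_i\|d(t_i,t_{i+1})\|_4^2\le C\epsilon_h .
$$
Finally, $\sum_iE|R(t_i,t_{i+1})L_i|\le C(h^{1/2}+\epsilon_h)$. ∎

**Theorem 4.3** (No unmeasured confounding). *Suppose that Assumptions 2.1 (diffusive marker) and 2.2 (no instantaneous feedback) hold, and that $v$ is separating. Then, for every $t\in(0,1]$, $U(t-)$ is almost surely a measurable function of $\overline L_t$. Consequently, for every treatment process satisfying Assumption 3.1, there is no unmeasured confounding.*

**Proof.** Let $\mathcal L_t$ be the completion of $\sigma(\overline L_t)$. Call $f\in\mathcal H$ *visible* if $f(t-)$ is $\mathcal L_t$-measurable for all $t\in(0,1]$. The entries of $v$ are visible, because $v(t-)$ is the left derivative of the quadratic variation of $L$.

Suppose that $f$ is visible. There are only countably many times at which $U$ jumps with positive probability. Let $h\downarrow0$ along a sequence whose positive multiples avoid these times. Then $f(t_i)=f(t_i-)$ almost surely, so the sums in Lemma 4.2 are $\mathcal L_t$-measurable. The same holds for their limit, and for its left derivative $v(t-)\nabla f(t-)$. The matrix $v(t-)$ is invertible and $\mathcal L_t$-measurable, so the components of $\nabla f$ are visible. By induction, all derivatives of $v$ are visible.

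The map
$$
(x,u)\mapsto\big(x,(\partial^\alpha v(x,u))_\alpha\big)
$$
from $\mathbb R^p\times\mathcal U$ to $\mathbb R^{\mathbb N}$ is continuous. It is injective because $v$ is separating. A continuous injection between Polish spaces has a Borel image and a Borel inverse [Kechris (1995), Section 15.A]. Hence $U(t-)$ is $\mathcal L_t$-measurable.

Since $U(s)=\lim_{r\downarrow s}U(r-)$, the history $\overline U_s$ is $\mathcal L_t$-measurable whenever $s<t$. Therefore each process $1_A1_{(s,t]}$ with $A\in\sigma(\overline Z_s,\overline U_s)$ is left-continuous and adapted to the completed measured filtration. Such processes generate the predictable $\sigma$-algebra on $(0,1]$ for $\sigma(\overline Z_t,\overline U_t)$. So $\lambda$ is predictable for the completed measured filtration. ∎

The estimators and tests of Lok (2008) are thus available under hidden confounding, subject to their other conditions.

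**Example 4.4** (CD4 count, continued). In Example 2.3,
$$
u_2=\frac{\partial v(x,u)}{\sigma^2s'(x)},\qquad u_1=\frac{v(x,u)}{\sigma^2}-u_2s(x).
$$
Under Assumption 2.2, both hidden rates are therefore functions of the CD4 history.

**Example 4.5** (Instantaneous feedback). The $o(h)$ in Assumption 2.2 cannot be replaced by $O(h)$. The function $v(x,u)=3+u_1+u_2\sin x$ is separating on $\mathcal U=[-1,1]^2$. Let $L=\sqrt3\,W$ for a Brownian motion $W$. Let $U_2$ be random, constant in time and independent of $W$, and let $U_1(t)=-U_2\sin L(t)$. Then Assumption 2.1 holds and $\varphi=O(h)$, but $L$ is independent of $U_2$.

## 5. Separation is generic

Separation is a property of $v$ alone. It does not involve the law of $U$, the drift, the treatment policy or the outcome. We now show that it is the typical case, both topologically and when $v$ is drawn at random.

**Theorem 5.1** (Genericity).

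(a) *For every $\mathcal U$ and every $p\ge1$, the separating functions contain a dense $G_\delta$ subset of $\mathcal V$.*

(b) *Let $\mathcal U$ be a closed subset of $[0,1]^m$ with the maximum metric. The functions that are $K$-stable for some $K$ contain an open dense subset of $\mathcal V$.*

(c) *Let $X_1,X_2,\dots$ be i.i.d. random functions on $\mathcal U$ whose supremum norm and Lipschitz constant are integrable. Suppose that $P(X_1(u)\ne X_1(u'))>0$ whenever $u\neq u'$. Then, with $p=1$,*
$$
v(x,u)=\exp\Big(\sum_{l\ge1}e^{-l}X_l(u)\cos(lx)\Big)
$$
*is almost surely a separating element of $\mathcal V$.*

**Proof.** Let $\psi:\mathcal U\to[0,1]$ be 1-Lipschitz and let $\epsilon>0$. Let $\mathcal O(\psi,\epsilon)$ consist of the $v\in\mathcal V$ for which there are $K$, $C$ and $\epsilon'<\epsilon$ with
$$
|\psi(u)-\psi(u')|\le C\,D_K^v(x,u,u')+\epsilon'd(u,u')\quad\text{for all }x,u,u' .
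$$
This set is open, since $|D_K^v-D_K^w|\le\|v-w\|_{(K)}\,d(u,u')$.

To see that it is dense, fix $v$ and $k$. For $\omega\ge1$ put
$$
w(x,u)=v(x,u)+\omega^{-k-1/2}\psi(u)\cos(\omega x_1)I_p .
$$
Then $\|w-v\|_{(k)}\le2\omega^{-1/2}$. At every $x$, the derivative of $\cos(\omega x_1)$ of order $k+1$ or of order $k+2$ has absolute value at least $\omega^{k+1}/2$. Hence
$$
D^w_{k+2}(x,u,u')\ge\tfrac12\omega^{1/2}|\psi(u)-\psi(u')|-\|v\|_{(k+2)}\,d(u,u').
$$
So $w\in\mathcal O(\psi,\epsilon)$ for large $\omega$.

For (a), take a dense sequence $(u_j)$ in $\mathcal U$ and intersect the sets $\mathcal O(d(\cdot,u_j),1/i)$ over all $i,j\ge1$. Let $v$ be in the intersection, and suppose that $D_K^v(x,u,u')=0$ for all $K$. Then $d(u,u_j)=d(u',u_j)$ for all $j$, so $u=u'$.

For (b), intersect the sets $\mathcal O(\psi,1/2)$ over the $m$ coordinate functions $\psi$. On the intersection, $d\le CD_K^v+d/2$ for some $K$ and $C$.

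For (c), the norms of the $X_l$ are almost surely summable against $e^{-l/2}$. So $v\in\mathcal V$ and $v$ is analytic in $x$. By uniqueness of Fourier coefficients, it suffices that the $X_l$ separate the points of $\mathcal U$. Fix $u\ne u'$. For some $\epsilon>0$ and $C<\infty$, with positive probability $X_1$ is $C$-Lipschitz and $|X_1(u)-X_1(u')|>\epsilon$. Almost surely some $X_l$ has these properties. It then separates all pairs in a fixed neighborhood of $(u,u')$. Countably many such neighborhoods cover the pairs of distinct points. ∎

## 6. Identification of the treatment effect

From now on we take $Z=(L,N)$ and study the initiation of treatment.

**Assumption 6.1** (Treatment initiation). The process $N$ starts at $0$ and jumps at most once. Both $Y$ and $Y^{(0)}$ lie in $[0,1]$, and $Y=Y^{(0)}$ on $\{N(1)=0\}$.

The parameter is $\theta=EY^{(0)}$, so that $EY-\theta$ is the effect of treatment as it was given. By a *model for $v$* we mean a probability space with processes satisfying Assumptions 2.1, 2.2, 3.1 and 6.1. The parameter is *identified* from a record if any two models giving that record the same law have the same $\theta$.

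Put $\Lambda(t)=\int_0^t\lambda(s)\,ds$. Since $\lambda$ vanishes after the jump,
$$
(1-N(t))e^{\Lambda(t)}=1-\int_0^te^{\Lambda}\,d(N-\Lambda).
$$
This is a bounded martingale in the filtration of Assumption 3.1, in which $Y^{(0)}$ is known at time $0$. We obtain the weighted form of the g-formula [Robins and Rotnitzky (1992)]:
$$
\theta=E\big[Y(1-N(1))e^{\Lambda(1)}\big]. \tag{3}
$$
If $v$ is separating, Theorem 4.3 shows that the right side depends only on the law of $(\overline Z,Y)$. It can be computed without knowing $v$.

All our negative results use one construction. Write $\mathrm{TV}$ for total variation distance, with values in $[0,1]$.

**Lemma 6.2.** *Let $(L,U)$ satisfy Assumptions 2.1 and 2.2. Suppose that $U(0)$ equals $u_0$ or $u_1$, each with probability $1/2$, and put $\epsilon=d(u_0,u_1)>0$. Let $S$ be a function of $\overline L$, with law $P_j$ given $U(0)=u_j$. Then there are two models with this $(L,U)$ and with*
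$$
\lambda(t)=(1-N(t-))\{1+d(U(0),u_0)\}
$$
*that give $(S,\overline N,Y)$ the same law, and whose values of $\theta$ differ by*
$$
\tfrac12(1-e^{-\epsilon})\{1-\mathrm{TV}(P_0,P_1)\}.
$$

**Proof.** Generate $N$ from an independent exponential variable and add its history to the filtration. This preserves Assumptions 2.1 and 2.2. Given $U(0)=u_j$, the probability of remaining untreated is $s_j=e^{-1-j\epsilon}$. Put $\pi_j=P(U(0)=u_j\mid S)$ and $\pi=\min(\pi_0,\pi_1)$.

In model $j$, let $Y^{(0)}=0$ if $U(0)\ne u_j$. Otherwise use an independent uniform variable to set $Y^{(0)}=1$ with probability $\pi s_1/(\pi_js_j)$, and $Y^{(0)}=0$ with the remaining probability. Put $Y^{(t)}=Y^{(0)}(1-N(t))$ and $Y=Y^{(1)}$. Assumptions 3.1 and 6.1 hold.

The law of $(S,\overline N)$ is the same in both models. In both, $Y=0$ for treated patients and $P(Y=1\mid S)=\pi s_1$. So the records have the same law. The values of $\theta$ are $e^{-\epsilon}E\pi$ and $E\pi$, and $E\pi=\{1-\mathrm{TV}(P_0,P_1)\}/2$. ∎

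**Theorem 6.3** (Necessary and sufficient condition). *Let $v\in\mathcal V$ be real-analytic in $x$. The following are equivalent.*

(a) *Different hidden states have different variance curves.*

(b) *There is no unmeasured confounding in any model for $v$.*

(c) *The parameter $\theta$ is identified from $(\overline L,\overline N,Y)$ among the models for $v$.*

*In contrast, suppose that $\mathcal U$ has at least two points and that $L$ is recorded only at finitely many fixed times. Then $\theta$ is not identified for any $v\in\mathcal V$.*

**Proof.** Theorem 4.3 shows that (a) implies (b). Equation (3) shows that (b) implies (c).

For the remaining claims, let $U$ be constant in time and uniform on two points $u_0\ne u_1$. Let $dL=v^{1/2}(L,U)\,dW$ with $L(0)=0$. If (a) fails, choose two points with the same curve. Then $P_0=P_1$ for $S=\overline L$, and Lemma 6.2 shows that (c) fails.

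Now let $S$ consist of the values of $L$ at finitely many positive times. A uniformly elliptic diffusion whose coefficients have bounded derivatives has strictly positive transition densities [Aronson (1968)]. So $\mathrm{TV}(P_0,P_1)<1$, and Lemma 6.2 applies again. ∎

Finitely many measurements per patient do suffice if their times are random.

**Corollary 6.4** (Random visits). *Suppose that $L$ is recorded only at the times of an independent homogeneous Poisson process. Let the measurements have additive i.i.d. errors of mean zero, independent of everything else. If $\overline N$ and $Y$ are recorded as well, then $\theta$ is identified among all models with separating $v$.*

**Proof.** Every number $k$ of visits has positive probability. Given $k$, the visit times are i.i.d. uniform. As $k\to\infty$, the sum of the measurements before time $r$, divided by $k$, converges to $\int_0^rL(s)\,ds$. So the law of the record determines the joint law of these integrals, $\overline N$ and $Y$. It therefore determines the law of $(\overline Z,Y)$, and hence (3). ∎

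## 7. Confounding left by a measurement grid

Suppose that the marker is recorded at times $0,\Delta,2\Delta,\dots,1$. Let $\mathcal D_t$ be generated by the measurements and the treatment history strictly before $t$. The intensity of $N$ given the recorded history is $\lambda_\Delta(t)=E[\lambda(t)\mid\mathcal D_t]$. An analysis that treats this history as sufficient estimates
$$
\theta_\Delta=E\Big[Y(1-N(1))\exp\int_0^1\lambda_\Delta(t)\,dt\Big].
$$
To bound its bias we need quantitative versions of our conditions.

**Assumption 7.1** (Regularity). Let $0<\gamma\le1/2$ and $K\ge0$.

(a) The function $v$ is $K$-stable.

(b) For every $q<\infty$, $\|d(t,t+h)\|_q\le C_qh^\gamma$ and $\|\varphi(t,h)\|_q\le C_qh^{1+\gamma}$.

(c) For almost every $t$, $\lambda(t)=(1-N(t-))\,\ell_t(\overline L_t,\overline U_t)$. Here, for some probability measure $\mu_t$ on $[0,t]$,
$$
|\ell_t(\overline x,\overline u)-\ell_t(\overline x',\overline u')|\le C\int\big\{|x(s)-x'(s)|+d(u(s),u'(s))\big\}\,\mu_t(ds).
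$$

**Theorem 7.2** (Exact order of residual confounding). *Let $\beta$ be as in (1).*

(a) *In every model satisfying Assumption 7.1, $|\theta_\Delta-\theta|\le C\Delta^\beta$. The constant depends only on $v,\gamma,K$, the bounds on $b$ and $\lambda$, and the constants in Assumption 7.1.*

(b) *For every $\gamma$ and $K$ there are $\mathcal U$, a function $v$ with $p=2$, and $c>0$ with the following property. For every small $\Delta$, two models for $v$ give the recorded data the same law and have values of $\theta$ at least $c\Delta^\beta$ apart. These models satisfy Assumption 7.1 with constants that do not depend on $\Delta$.*

Thus no method improves on the worst-case order of the ordinary g-formula, even with infinitely many patients and with $v$ known. For $K=0$ the exponent is $\gamma/(2\gamma+1)$, the familiar rate for estimating a spot variance. Each further derivative multiplies it by $2\gamma/(2\gamma+1)$.

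**Proof.** For (a), put
$$
J(x,u)=\big(x,(\partial^\alpha v(x,u))_{|\alpha|\le K}\big).
$$
Stability and the smoothness of $v$ give
$$
|x-x'|+d(u,u')\le C|J(x,u)-J(x',u')|. \tag{4}
$$
Lemma A.1 provides a number $\delta_K$ with $\delta_K^\gamma\asymp\Delta^\beta$. For $t>2\delta_K$ and $s\le t$, it also provides a $\mathcal D_t$-measurable $\hat J(s)$ with $\|\hat J(s)-J(s)\|_2\le C\Delta^\beta$.

Fix such a $t$. Let $(L',U')$ be a conditionally independent copy of $(L,U)$ given $\mathcal D_t$, and use primes for the corresponding quantities. The same $\hat J(s)$ approximates $J'(s)$, so $\|J(s)-J'(s)\|_2\le C\Delta^\beta$. By Jensen's inequality, Assumption 7.1(c) and (4),
$$
\|\lambda(t)-\lambda_\Delta(t)\|_2\le\|\ell_t-E[\ell_t\mid\mathcal D_t]\|_2\le\|\ell_t-\ell_t'\|_2\le C\Delta^\beta .
$$
Both intensities are bounded. Hence (3) gives
$$
|\theta_\Delta-\theta|\le C\int_0^1E|\lambda(t)-\lambda_\Delta(t)|\,dt\le C(\Delta^\beta+\delta_K)\le C\Delta^\beta .
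$$

For (b), Lemma B.1 constructs $(L,U)$ with two initial states at distance at least $c\Delta^\beta$, and with $\mathrm{TV}(P_0,P_1)\le1/2$ for the recorded marker values. Apply Lemma 6.2. Its intensity satisfies Assumption 7.1(c), with $\mu_t$ the point mass at $0$. ∎

## 8. Estimation of the treatment effect

The hidden state need not be reconstructed in practice. By Theorem 4.3, a sufficiently flexible prediction of treatment from the marker history already adjusts for it.

Suppose that we observe $n$ i.i.d. patients. For each we record $\overline N$, $Y$ and the values $L(k\Delta)+\xi_k$. The errors $\xi_k$ are i.i.d. with a fixed law of mean zero and finite variance, and are independent of everything else. Suppose that an upper bound $\lambda_{\max}$ for $\lambda$ is known.

Enumerate the rationals in $(0,1]$ as $r_1,r_2,\dots$. Define, coordinatewise,
$$
X_j(t)=\tanh\int_0^{t\wedge r_j}L(s)\,ds,\qquad
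\hat X_j(t)=\tanh\Big(\Delta\sum_{(k+1)\Delta\le t\wedge r_j}\{L(k\Delta)+\xi_k\}\Big).
$$
Let $g_1,g_2,\dots$ list the polynomials with rational coefficients in finitely many of the variables $(t,X_1,X_2,\dots)$, truncated to $[0,\lambda_{\max}]$. By inserting copies of the zero function, arrange that $g_j$ is $j$-Lipschitz for the supremum norm on $[0,1]\times[-1,1]^{\mathbb N}$.

Write $P_n$ for the average over patients. Let $\hat\jmath$ minimize
$$
P_n\Big[\int_0^1g_j(t,\hat X(t))^2(1-N(t-))\,dt-2\int_0^1g_j(t,\hat X(t))\,dN(t)\Big] \tag{5}
$$
over $j\le j_n=\min(n,1/\Delta)^{1/3}$. Put
$$
\hat\theta=P_n\Big[Y(1-N(1))\exp\int_0^1g_{\hat\jmath}(t,\hat X(t))\,dt\Big]. \tag{6}
$$

**Theorem 8.1** (Consistency). *In every model with separating $v$ and $E|L(0)|<\infty$, $\hat\theta\to\theta$ in probability as $n\to\infty$ and $\Delta\to0$, at any relative speed.*

Assumption 7.1 is not needed here.

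**Proof.** Before treatment starts, the measured history is the history of $L$. The pair $(t,X(t))$ determines $\overline L_t$ measurably. So Theorem 4.3 gives
$$
\lambda(t)=(1-N(t-))\,g(t,X(t))
$$
almost everywhere, for a measurable $g$ with values in $[0,\lambda_{\max}]$. Put
$$
\rho_j=E\int_0^1(g_j-g)^2(t,X(t))\,(1-N(t-))\,dt .
$$
The Stone–Weierstrass theorem and the density of continuous functions in $L^2$ give $\inf_j\rho_j=0$.

By Assumption 2.1 and Doob's inequality for the errors, $E\sup_{j,t}|\hat X_j(t)-X_j(t)|\le C\Delta^{1/2}$. Consider (5), and also (6) with $j$ in place of $\hat\jmath$. Uniformly in $j\le j_n$, replacing $\hat X$ by $X$ changes them by $O_P(j_n\Delta^{1/2})$. Replacing $P_n$ by $E$ then changes them by $O_P((j_n/n)^{1/2})$, by Chebyshev's inequality and a union bound. Both errors tend to zero.

After these replacements, (5) equals $\rho_j$ minus a constant. Hence $\rho_{\hat\jmath}\to0$ in probability. By (3), the corresponding version of (6) is within $C\rho_j^{1/2}$ of $\theta$. ∎

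## 9. Discussion and extensions

No unmeasured confounding is usually read as a claim that a list of covariates is complete. With continuous monitoring, it is enough that the omitted confounders leave distinguishable traces in the variance curve of one marker. Theorem 5.1 shows that they generically do.

The proof of Theorem 4.3 gives somewhat more than its statement. The derivatives of $v$ are visible whether or not $v$ is separating. So it suffices that $\lambda$ depends on $U$ only through these derivatives. Time, current treatment and other measured covariates may be included in $U$, subject to Assumption 2.2. States that differ in a measured coordinate then need not be separated. The reconstruction at time $t$ uses only the past, so the marker need not be recorded after the last possible treatment decision.

There are three main limitations. First, genericity does not make the assumptions testable. A confounder that acts on the marker only through its drift is not covered, and Theorem 6.3 shows that identification can then fail. Second, the rates are slow. By Theorem 7.2(b), uniform accuracy $n^{-1/2}$ can require of the order of $n^{1/(2\beta)}$ measurements per patient. The results are therefore most relevant to densely sampled signals and small $K$. Third, Theorem 8.1 gives consistency only.

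We have not determined the exact rate for $\gamma>1/2$ or under measurement error. Our lower bound uses a two-dimensional marker.

## Appendix A: Estimating the derivatives of the variance curve

Choose block lengths
$$
\delta_0\asymp\Delta^{1/(2\gamma+1)},\qquad \delta_{l+1}\asymp\delta_l^{2\gamma/(2\gamma+1)}, \tag{7}
$$
with $\delta_0$ a multiple of $\Delta$ and $\delta_{l+1}$ a multiple of $\delta_l$. Then $\delta_K^\gamma\asymp\Delta^\beta$. We may assume that $\Delta$ is small.

**Lemma A.1.** *Suppose that Assumptions 2.1 and 7.1(b) hold. For $t>2\delta_K$ and $s\le t$, there is a function $\hat J(s)$ of the measurements before $t$ with $\|\hat J(s)-J(s)\|_2\le C\delta_K^\gamma$.*

**Proof.** In this proof, $O(a)$ denotes a random variable whose $L^q$ norm is at most $C_qa$ for every $q<\infty$. By Burkholder's inequality, a sum of $k$ martingale differences that are each $O(a)$ is $O(k^{1/2}a)$. For $f\in\mathcal H$ we have $f(s)-f(t)=O(|s-t|^\gamma)$.

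Say that $f$ is *tracked at scale $\delta$* if the following holds. For each block $[i\delta,(i+1)\delta]\subset[0,1]$, there is a function $y_i$ of the measurements up to the end of the block such that
$$
r_i=y_i-\frac1\delta\int_{i\delta}^{(i+1)\delta}f(s)\,ds
$$
satisfies
$$
r_i=O(\delta^\gamma),\qquad E[r_i\mid\mathcal F_{i\delta}]=O(\delta^{\gamma+1/2}). \tag{8}
$$
We show by induction that the derivatives of $v$ of order $l$ are tracked at scale $\delta_l$. The lemma then follows. At each scale, use the block containing $s$ if it ends before $t$, and otherwise the last block that does. Estimate $L(s)$ by the nearest measurement before $t$.

*The case $l=0$.* Let $y_i$ be $\delta_0^{-1}$ times the sum of the outer products of the recorded increments in the block. Each outer product, minus the integral of $v$ over its step, is a martingale difference $O(\Delta)$ plus a term $O(\Delta^{3/2})$. The martingale differences contribute $O((\Delta/\delta_0)^{1/2})=O(\delta_0^\gamma)$ to $r_i$. The other terms contribute $O(\Delta^{1/2})=O(\delta_0^{\gamma+1/2})$. This proves (8).

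*The induction step.* Suppose that $f$ is tracked at scale $\delta=\delta_l$. We show that $\nabla f$ is tracked at scale $\delta'=\delta_{l+1}$.

Fix $i\ge1$ with $(i+2)\delta\le1$. Write $t=i\delta$, $t'=t+\delta$ and $H=L(t')-L(t)$. Take the estimate of $v$ from the $\delta_0$-block ending at $t$. Project it on the convex set of symmetric matrices whose eigenvalues lie between the bounds for $v$, and call the result $\hat v$. Then $\hat v^{-1}$ is bounded and $\hat v=v(t)+O(\delta^\gamma)$. Define
$$
z_i=\delta^{-1}(y_{i+1}-y_{i-1})\,\hat v^{-1}H .
$$
We claim that
$$
z_i=O(\delta^{\gamma-1/2}),\qquad E[z_i\mid\mathcal F_t]=\nabla f(t)+O(\delta^\gamma). \tag{9}
$$
The first bound holds because $y_{i+1}-y_{i-1}=O(\delta^\gamma)$. For the second, write
$$
y_{i+1}-y_{i-1}=\{f(t)-y_{i-1}\}+r_{i+1}+\frac1\delta\int_{t'}^{t'+\delta}\{f(s)-f(t)\}\,ds .
$$
We multiply each term by $H$ and condition on $\mathcal F_t$.

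The first term is $\mathcal F_t$-measurable and $O(\delta^\gamma)$, while $E[H\mid\mathcal F_t]=O(\delta)$. It contributes $O(\delta^{1+\gamma})$. Conditioning first on $\mathcal F_{t'}$ and using (8) gives the same bound for the second term.

For the third term use (2). We have $R(t,s)H=O(\delta^{1+\gamma})$, and
$$
E\big[H(L(s)-L(t))^\top\mid\mathcal F_t\big]\nabla f(t)=\delta\,v(t)\nabla f(t)+O(\delta^{1+\gamma}).
$$
The drift contributes $O(\delta^{1+\gamma})$ to $G(t,s)H$. Finally, write
$$
M(t')-M(t)=\{M(s)-M(t)\}-\{M(s)-M(t')\}.
$$
This gives
$$
\big|E[G(t,s)(M(t')-M(t))\mid\mathcal F_t]\big|\le C\varphi(t,s-t)+C\,E[\varphi(t',s-t')\mid\mathcal F_t]=O(\delta^{1+\gamma}).
$$
Since $\hat v^{-1}v(t)=I_p+O(\delta^\gamma)$, (9) follows.

For a block of length $\delta'$, let $y'=(\delta/\delta')\sum z_i$. The sum is over those $i$ for which $[(i-1)\delta,(i+2)\delta]$ lies in the block. The variables $z_i-E[z_i\mid\mathcal F_{i\delta}]$ are martingale differences along the even indices, and also along the odd indices. Their contribution to $y'$ has conditional mean zero at the start of the block, and it is
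$$
O\big((\delta/\delta')^{1/2}\delta^{\gamma-1/2}\big)=O(\delta'^{\,\gamma}).
$$
By (9), the rest of $y'$ differs from the block average of $\nabla f$ by $O(\delta^\gamma+\delta/\delta')$. Since $\gamma\le1/2$, we have $\delta/\delta'\asymp\delta^{1/(2\gamma+1)}\le\delta^\gamma$. Moreover $\delta^\gamma\asymp\delta'^{\,\gamma+1/2}$. This proves (8) for $\nabla f$ at scale $\delta'$. ∎

## Appendix B: Two initial states that a grid cannot distinguish

**Lemma B.1.** *Let $0<\gamma\le1/2$ and $K\ge0$. There are $\mathcal U$, a $K$-stable $v$ with $p=2$, and $c>0$ such that, for every small $\Delta$, some process $(L,U)$ has the following properties.*

(a) *Assumption 2.1 holds with $b=0$, and $\varphi=0$. The paths of $U$ are $\gamma$-Hölder with a deterministic constant that does not depend on $\Delta$.*

(b) *$U(0)$ is uniform on two points at distance at least $c\Delta^\beta$.*

(c) *The two conditional laws of $(L(k\Delta))_k$ satisfy $\mathrm{TV}(P_0,P_1)\le1/2$.*

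**Proof.** We add a small function to the variance curve. We then show that its effect along the marker's path can be absorbed into the random fluctuations of $U$.

*Step 1: the process.* Let $\mathcal T$ be the space of real solutions of
$$
\prod_{j=0}^K\big(\partial-\mathrm i(j-K/2)\big)u=0,
$$
with the supremum norm $\|\cdot\|$. It consists of trigonometric polynomials, has dimension $K+1$, and is closed under translation and differentiation. Let $e_0,\dots,e_K$ be its basis with $e_l^{(k)}(0)=1\{k=l\}$ for $k\le K$. Then, for $u\in\mathcal T$ and every $x$,
$$
u=\sum_{l=0}^Ku^{(l)}(x)\,e_l(\cdot-x),\qquad e_l'=e_{l-1}+c_le_K, \tag{10}
$$
where $e_{-1}=0$ and $c_l=e_l^{(K+1)}(0)$. Take
$$
\mathcal U=\{u\in\mathcal T:\|u\|\le1/2\},\qquad v(x,u)=\operatorname{diag}\big(1,\,1+u(x_1)\big).
$$
By (10), $v$ is $K$-stable.

Let $I$ range over $[0,2]$ and the dyadic subintervals of $[0,1]$. Let $T_I$ be the tent function of height $1$ on $I$. Every continuous $w:[0,1]\to\mathcal T$ with $w(0)=0$ has a Schauder expansion $w=\sum_Iw_IT_I$. The coefficient of $[0,2]$ is $w(1)$. Every other coefficient is half the difference between the increments of $w$ over the two halves of $I$.

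Put
$$
\zeta(t)=\sum_I|I|^\gamma\omega_IT_I(t).
$$
The $\omega_I$ are i.i.d. in $\mathcal T$, with a density whose square root is smooth and compactly supported. Choose the support so small that $\|\zeta(t)\|\le1/4$. The paths are $\gamma$-Hölder, since
$$
\sum_j2^{-j\gamma}\min(1,2^jh)\le Ch^\gamma .
$$

Take equality in (7), and put $\epsilon=a\delta_K^\gamma=a\Delta^\beta$, where $a\in(0,1)$ is chosen below. Let $B$ be a fair coin with values in $\{0,1\}$, and set
$$
U(t)=\zeta(t)+B\epsilon e_K .
$$
For small $\Delta$ this lies in $\mathcal U$. Let $L(0)=0$, $L_1=W$ and
$$
dL_2=\{1+U(t)(W(t))\}^{1/2}\,dW'.
$$
Here $W,W'$ are Brownian motions, and $W,W',\zeta,B$ are independent. Include $\zeta$ and $B$ in $\mathcal F_0$. Then (a) and (b) hold.

*Step 2: reduction to a shift.* We prove (c) even when the whole path of $W$ is recorded. Fix that path. For a path $u$ in $\mathcal T$, let $Q(u)$ be the law of independent centered normal variables with variances
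$$
\int_{k\Delta}^{(k+1)\Delta}\big\{1+\chi\big(u(t)(W(t))\big)\big\}\,dt,
$$
where $\chi$ truncates to $[-1/2,1/2]$. Given $W$ and $U$, the recorded increments of $L_2$ have law $Q(U)$.

Total variation is bounded by Hellinger distance, and squared Hellinger distance is subadditive over products. Hence, for paths $u,\tilde u$, and for continuous $w$ with $w(0)=0$,
$$
\mathrm{TV}^2\big(Q(\tilde u+u),Q(\tilde u)\big)\le\frac C\Delta\int_0^1u(t)(W(t))^2\,dt
$$
and
$$
\mathrm{TV}^2\big(\mathrm{law}(\zeta+w),\mathrm{law}(\zeta)\big)\le C\,\Sigma(w),\qquad \Sigma(w):=\sum_I|I|^{-2\gamma}\|w_I\|^2 .
$$
Compare $\zeta+\epsilon e_K$ with $\zeta+\epsilon e_K+w$ by the second bound. Compare the latter with $\zeta$ by the first. It therefore suffices to find a function $w$ of $W$ such that $u=\epsilon e_K+w$ satisfies
$$
E\int_0^1u(t)(W(t))^2\,dt\le a^2\Delta,\qquad E\,\Sigma(w)\le Ca^2 . \tag{11}
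$$
Averaging over $W$ then gives $\mathrm{TV}(P_0,P_1)\le Ca$, which is at most $1/2$ for small $a$.

*Step 3: the shift.* Put $\kappa_l=1/\delta_l$. Solve the linear system
$$
dx_l=-\kappa_lx_l\,dt+x_{l+1}\,dW,\qquad x_l(0)=\epsilon\,1\{l=K\},\qquad 0\le l\le K,
$$
where $x_{K+1}$ stands for $\sum_{l\le K}c_lx_l$. Define
$$
u(t)=\sum_{l=0}^Kx_l(t)\,e_l(\cdot-W(t)).
$$
Then $u(0)=\epsilon e_K$ and $u(t)(W(t))=x_0(t)$.

With all basis functions evaluated at $\cdot-W(t)$, Itô's formula gives
$$
d(x_le_l)=-\kappa_lx_le_l\,dt+(x_{l+1}e_l-x_le_l')\,dW+(\tfrac12x_le_l''-x_{l+1}e_l')\,dt . \tag{12}
$$
By (10), the $dW$ terms cancel on summing over $l$. So $w=u-\epsilon e_K$ is absolutely continuous. Write $w=\sum_{l\le K}w^l$, with $w^l(0)=0$ and
$$
\dot w^l=-\kappa_lx_le_l\quad(l<K),\qquad \|\dot w^K\|\le C\kappa_K|(x_0,\dots,x_K)| .
$$

Put $m_l=Ex_l^2$, so that $m_l'=-2\kappa_lm_l+m_{l+1}$. The smallest of the $\kappa_l$ is $\kappa_K$, and it tends to infinity as $\Delta\to0$. So, for small $\Delta$, the sum $m=\sum_{l\le K}m_l$ satisfies $m'\le-\kappa_Km$. Thus $m(t)\le\epsilon^2e^{-\kappa_Kt}$. For $l<K$,
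$$
m_l(t)=\int_0^te^{-2\kappa_l(t-s)}m_{l+1}(s)\,ds .
$$
Downward induction, using $\delta_{l+1}^{2\gamma+1}=\delta_l^{2\gamma}$ and $2\kappa_l-\kappa_K\ge\kappa_l$, now gives
$$
m_l(t)\le a^2\delta_l^{2\gamma+1}\,\kappa_Ke^{-\kappa_Kt},\qquad0\le l\le K. \tag{13}
$$
Since $\delta_0^{2\gamma+1}=\Delta$, the first bound in (11) follows.

*Step 4: the cost of the shift.* For dyadic $h\le1$, let $V_h(w)$ be the sum of the squared norms of the increments of $w$ over the dyadic intervals of length $h$. We claim that
$$
E\int_0^1\|\dot w^l\|^2\,dt\le Ca^2\delta_l^{2\gamma-1},\qquad EV_h(w^l)\le Ca^2\delta_l^{2\gamma}\quad\text{for }h\ge\delta_l. \tag{14}
$$
The first bound follows from (13) and the bound on $m$.

For the second bound with $l=K$, use $V_h(w^K)\le(\int\|\dot w^K\|\,dt)^2$. By Minkowski's inequality, its expectation is at most $C\epsilon^2=Ca^2\delta_K^{2\gamma}$. For $l<K$, solve (12) for $dw^l$. The Itô isometry and (13) give
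$$
\begin{aligned}
EV_h(w^l)&\le C\sum_km_l(kh)+C\int_0^1(m_l+m_{l+1})\,dt\\
&\le Ca^2\big\{\delta_l^{2\gamma+1}(\kappa_K+1/h)+\delta_{l+1}^{2\gamma+1}\big\}\le Ca^2\delta_l^{2\gamma}.
\end{aligned}
$$
This proves (14).

Split $\Sigma(w^l)$ at $|I|=2\delta_l$. For the shorter intervals, $|I|^{-2\gamma}\le(2\delta_l)^{1-2\gamma}/|I|$, because $\gamma\le1/2$. By Bessel's inequality for the Haar system, their contribution has expectation at most
$$
C\delta_l^{1-2\gamma}\,E\int_0^1\|\dot w^l\|^2\,dt\le Ca^2 .
$$
The longer intervals contribute at most
$$
C\sum_{h>\delta_l\ \text{dyadic}}h^{-2\gamma}\,EV_h(w^l)\le Ca^2 .
$$
Summing over $l\le K$ gives the second bound in (11). ∎
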